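# Bound states in the continuum of every order and every topological charge in photonic crystal slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Maxwell equations for a doubly periodic slab made of air and one lossless isotropic dielectric. We prove that a bound state in the continuum (BIC) can be placed at any prescribed admissible Bloch vector and frequency, with any number of open diffraction channels. The quality factor of the neighbouring resonances can diverge like any prescribed even power of the distance to the BIC. With one open channel, the BIC can carry any topological charge, and a nonzero charge makes it robust. The nearby Fano resonances reach exactly zero and exactly total transmission. Away from time-reversal invariant Bloch vectors, the far field of the resonance band can have any finite Taylor expansion that vanishes at the BIC.

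## 1. Introduction

### 1.1 Previous results

A BIC is a mode of a periodic slab that decays away from the slab although radiating waves exist at the same frequency and Bloch vector.

The classical existence proofs use a symmetry that decouples the mode from the radiation [3, 16]. Lin, Shipman and Zhang [10] analysed such a BIC in a grating with two narrow slits per period. They proved that at small Bloch wavenumber $\kappa$ it becomes a resonance of width $O(\kappa^2)$, across which the transmission comes close to $0$ and to $1$. See [2] for arrays of high-contrast resonators, and [5, 15] for exact total transmission and reflection in scalar problems.

Much of the field now concerns BICs that symmetry does not explain. They were found numerically [14] and experimentally [6] at nonzero Bloch vectors, and were interpreted as polarization vortices with an integer charge [22]. Merging them produces "super-BICs", with faster divergence of the quality factor and with higher charges. Particular low orders and charges have been obtained by computation and experiment [7, 8, 18]. There are also theories that classify BICs and count the parameters to be tuned [9, 21].

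Rigorous knowledge is more limited.

- Existence without symmetry protection is known for scalar waveguides [12, 24], for systems of one-dimensional Schrödinger equations [19], and for weak scalar gratings near a cutoff [23]. Double arrays of thin cylinders, including several open channels, are treated in [13].
- For Maxwell's equations, trapped modes are known in waveguides with conducting walls [4].
- The robustness theorems [11, 20] start from a BIC that is assumed to exist.

To my knowledge, BICs of arbitrary order or arbitrary charge have not been proved to exist in a periodic slab, even for a scalar equation. Nor has the existence of the basic robust vortex of [6, 22] been proved for a doubly periodic slab. This paper proves both.

### 1.2 Setting

Write points as $(x,z)\in\mathbb R^2\times\mathbb R$. Fix a lattice $\Lambda\subset\mathbb R^2$, with dual lattice $\Lambda^*$, and a refractive index $n>1$.

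A *slab* is a measurable $\Lambda$-periodic field $\varepsilon$ of real symmetric $3\times3$ matrices with $1\le\varepsilon\le n^2$, and with $\varepsilon=1$ for $|z|>h$ for some $h$. It is *binary* if $\varepsilon=n^2$ on a finite union of polyhedra in each period cell and $\varepsilon=1$ elsewhere. It is *symmetric* if
$$\varepsilon(-x,z)=\varepsilon(x,-z)=R\,\varepsilon(x,z)R,\qquad R=\operatorname{diag}(1,1,-1).$$
We study
$$\operatorname{curl}\operatorname{curl}E=k^2\varepsilon E,\qquad E\in H_{\rm loc}(\operatorname{curl}).\tag{1}$$

Fix a Bloch vector $\kappa_0\in\mathbb R^2$ and a frequency $k_0>0$. The elements $\xi$ of $\Xi=\kappa_0+\Lambda^*$ are the *channels*. A channel is *open* if $|\xi|<k_0$ and *closed* if $|\xi|>k_0$. Let $M$ be the number of open channels. We call $(\kappa_0,k_0)$ **admissible** if $M\ge1$, no channel has length $k_0$, and
$$\beta:=\min\{|\xi|:\xi\text{ closed}\}<nk_0 .$$
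The last inequality holds at any given point if $n$ is large, and for any given $n>1$ if $k_0$ is large. For a square lattice of period $d$, with $\kappa_0=0$ and $M=1$, admissibility means $2\pi/(nd)<k_0<2\pi/d$.

For $(s,k)$ near $(0,k_0)$ let $\zeta_\xi=(k^2-(\xi+s)\cdot(\xi+s))^{1/2}$, continued analytically from a positive or positive imaginary value. The dot product is always bilinear. A solution of (1) with Bloch vector $\kappa_0+s$ is *outgoing* if
$$E=\sum_{\xi\in\Xi}E^\pm_\xi\, e^{i(\xi+s)\cdot x\pm i\zeta_\xi z}\qquad(\pm z>h).$$
The horizontal parts $A^\pm_\xi\in\mathbb C^2$ of $E_\xi^\pm$, for $\xi$ open, form its *radiation vector* $A\in\mathbb C^{4M}$. They determine the vertical parts, because $\operatorname{div}E=0$ in air.

A *resonance* is a pair $(s,k)$ with a nonzero outgoing solution. A *BIC* is such a solution with $s,k$ real and $A=0$. It decays exponentially in $|z|$.

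A BIC at $(\kappa_0,k_0)$ is *simple* if the nearby resonances form the graph of an analytic function $k(s)$, and their outgoing solutions are the multiples of one nonvanishing analytic family $E(s)$. We call this family the *band*, and write $A(s)$ for its radiation vector. For real $s$, Lemma 4 gives $-\operatorname{Im}k(s)\asymp|A(s)|^2$.

The BIC has **order** $p$ if $|A(s)|\asymp|s|^p$ for small real $s$. Equivalently, the quality factor satisfies
$$Q(s)=\frac{\operatorname{Re}k(s)}{2|\operatorname{Im}k(s)|}\asymp|s|^{-2p}$$
uniformly in the direction of $s$. Such a BIC is isolated.

For $M=1$, the **charges** $q^\pm$ are the winding numbers of the major axis of the polarization ellipse above and below the slab:
$$q^\pm=\frac1{4\pi}\oint d\arg\Big(|A_1^\pm|^2-|A_2^\pm|^2+2i\operatorname{Re}\big(\overline{A_1^\pm}A_2^\pm\big)\Big).\tag{2}$$
Here $A^\pm_1,A^\pm_2$ are Cartesian components, and the integral is over a small circle around $s=0$.

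### 1.3 Results

**Theorem 1 (every order and every charge).** Let $(\kappa_0,k_0)$ be admissible. Let $p\ge1$ and $q$ be integers with $|q|\le p$ and $q\equiv p \pmod 2$. There is a symmetric binary slab with a simple BIC exactly at $(\kappa_0,k_0)$ that has the following properties.

(a) The BIC has order $p$.

(b) If $M=1$, then $q^+=q^-=q$.

(c) If $M=1$ and $q\ne0$, the BIC is robust. Given a neighbourhood of $(\kappa_0,k_0)$, every symmetric slab that is close enough in $L^1$ per cell has a BIC in that neighbourhood. The perturbed slabs may obey any fixed upper bounds on thickness and permittivity.

(d) There is a constant $C$ such that, for every small real $s\ne0$, the interval $|k-\operatorname{Re}k(s)|\le C|s|^{2p}$ contains a frequency at which some incident wave is exactly totally transmitted. It also contains a frequency at which some incident wave is exactly totally reflected.

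In (d), an incident wave is a nonzero combination of open-channel plane waves arriving from one side. For $M=1$ it is a plane wave of suitable polarization.

When $2\kappa_0\notin\Lambda^*$, the only imposed spatial symmetry that fixes the Bloch vector is $z\mapsto-z$. Radiating waves of both parities exist, so this symmetry does not protect the BIC.

**Theorem 2 (every far field).** Let $(\kappa_0,k_0)$ be admissible with $2\kappa_0\notin\Lambda^*$.

(a) For every $p$ and every polynomial map $F:\mathbb R^2\to\mathbb C^{4M}$ with $F(0)=0$, there is a binary slab with a simple BIC at $(\kappa_0,k_0)$ whose band, suitably normalized, satisfies
$$A(s)=F(s)+O(|s|^{p+1}).$$

(b) Suppose that only one channel has length $\beta$. Then there is a closed disc $U$ centred at $0$, depending only on $\Lambda,n,\kappa_0,k_0$, with the following property. Let $p\geq1$, let $F\in C^p(U;\mathbb C^{4M})$ with $F(0)=0$, let $\Sigma\subset U$ be finite, and let $\vartheta>0$. There is a binary slab with a simple BIC at $(\kappa_0,k_0)$ whose band extends over $U$ and satisfies $\|A-F\|_{C^p(U)}<\vartheta$. Moreover $A$ and $F$ have the same $p$-jet at each point of $\Sigma$.

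The extra hypothesis in (b) holds for all $\kappa_0$ outside a countable union of lines.

**Corollary 3.** In case (a) with $M=1$, every pair $(q^+,q^-)\in\mathbb Z^2$ occurs. In case (b), any finite set of interior points of $U$ that contains $0$ is the exact set of BICs over $U$ of a single band, with an arbitrarily prescribed order at each point.

### 1.4 Method and scope

We start from a guided mode of a uniform slab and add pairs of weak, rapidly oscillating birefringent gratings. Neither grating of a pair makes the mode radiate, but the pair does. The main step, Proposition 8, shows that the resulting radiation patterns span a dense subspace of $C^p$. Homogenization then replaces the anisotropic medium by two isotropic materials, and Brouwer's theorem removes all errors exactly.

The idea of tuning a weak perturbation by a fixed point argument to obtain an embedded eigenvalue comes from Nazarov's work [12]. The degree argument behind robustness is due to Zhen et al. [22]. The standing-wave problem used below is the reactance matrix device of scattering theory.

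The slabs are finely structured and depend on the data, including $p$. We give no bound on their feature size, and we make no claim about any fixed geometry such as circular holes.

## 2. The integral equation

**Lemma 4.** Along a band, for real $s$ and $(s,k(s))$ near $(0,k_0)$, we have $-\operatorname{Im}k(s)\asymp|A(s)|^2$.

*Proof.* Multiply (1) by $\bar E$ and integrate by parts over one period of $|z|<h+1$. Do the same in $|z|>h+1$ for the decaying part $E_{\rm cl}$ of $E$, which consists of the closed channels. Add the results. The channels are orthogonal, so the boundary terms of the closed channels cancel.

The imaginary part of the sum says that
$$-\operatorname{Im}(k^2)\Big(\int_{|z|<h+1}\bar E\cdot\varepsilon E+\int_{|z|>h+1}|E_{\rm cl}|^2\Big)$$
equals a Hermitian form in $A$ that depends continuously on $(s,k)$. For real $k$ this form is a positive multiple of the flux $\sum_{\xi\text{ open},\pm}\zeta_\xi|E^\pm_\xi|^2$. It is therefore positive definite near $(0,k_0)$. The bracket is positive and continuous along the band. ∎

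### 2.1 Outgoing and standing waves

Let $\mathcal H=\bigoplus_{\xi\in\Xi}L^2((-h,h);\mathbb C^3)$ be the space of $\kappa_0$-quasiperiodic fields in $|z|<h$. For a horizontal wave vector $\eta$, with $\zeta^2=k^2-\eta\cdot\eta$, put
$$D_\eta=(i\eta,\partial_z)^T,\qquad \mathcal G_\eta P=(k^2+D_\eta D_\eta^T)\Big(\frac{ie^{i\zeta|z|}}{2\zeta}*P\Big).$$
Let $\mathcal G(s,k)=\bigoplus_\xi\mathcal G_{\xi+s}$. Then $e^{is\cdot x}\mathcal GP$ is the unique outgoing solution of
$$\operatorname{curl}\operatorname{curl}E-k^2E=k^2e^{is\cdot x}P.$$
Outgoing solutions of (1) therefore correspond bijectively to solutions $P\in\mathcal H$ of $P=(\varepsilon-1)\mathcal GP$.

For open $\xi$ let $\mathbf q^\pm=(\xi+s,\pm\zeta_\xi)$. Define $W:\mathcal H\to\mathbb C^{4M}$ by
$$(WP)^\pm_\xi=\text{horizontal part of }\ \frac{k^2-\mathbf q^\pm\mathbf q^{\pm T}}{2\zeta_\xi}\int_{-h}^h e^{\mp i\zeta_\xi z}P_\xi(z)\,dz.$$
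The radiation vector of $\mathcal GP$ is $iWP$. The map $W$ is onto, since the two exponentials are independent and the kernel $\mathbb C\mathbf q^\pm$ of the symmetric matrix $k^2-\mathbf q^\pm\mathbf q^{\pm T}$ contains no nonzero horizontal vector.

Define $Z:\mathbb C^{4M}\to\mathcal H$ by $(ZA)_\xi=\frac12\sum_\pm\hat A_\xi^\pm e^{\pm i\zeta_\xi z}$ in open channels and by zero in closed ones. Here $\hat A^\pm_\xi\in\mathbb C^3$ has horizontal part $A^\pm_\xi$ and satisfies $\mathbf q^\pm\cdot\hat A_\xi^\pm=0$. For $c\in\mathbb C$ put
$$\mathcal G^c=\mathcal G+(c-i)ZW .$$
In open channels this replaces the scalar kernel by $(c\cos\zeta z-\sin\zeta|z|)/(2\zeta)$. Thus $c=i$ gives outgoing waves and real $c$ gives standing waves. A solution of
$$P=(\varepsilon-1)\mathcal G^cP\tag{3}$$
with $WP=0$ solves (3) for every $c$.

The following three maps commute with multiplication by a symmetric $\varepsilon$. Their other properties follow directly from the formulas above.

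- The mirror $u\mapsto Ru(x,-z)$ commutes with $\mathcal G^c$ and exchanges $W^+$ and $W^-$.
- The antilinear map $\Theta u=R\bar u(-x,z)$ satisfies, for real $s$,
$$\Theta\,\mathcal G^c(s,k)=\mathcal G^{\bar c}(s,\bar k)\,\Theta,\qquad W^\pm(s,\bar k)\Theta P=\overline{W^\mp(s,k)P}.$$
- If $2\kappa_0\in\Lambda^*$, the half-turn $u\mapsto Ru(-x,z)$ acts on $\mathcal H$. In $\mathcal G^c$ and $W$ it replaces $s$ by $-s$ and each channel $\xi$ by $-\xi$.

### 2.2 Homogenization

We use the following standard facts about H-convergence of symmetric matrix fields with $1\le\varepsilon\le n^2$ on a bounded domain. See [1, Chapters 1 and 2] and [17].

**(H1)** H-convergence is given by a compact metrizable topology. It is local, it commutes with isometries, and it is implied by $L^1$ convergence.

**(H2)** Suppose that $\varepsilon_j$ H-converges to $\varepsilon$, that $u_j\rightharpoonup u$ in $L^2$, and that $\operatorname{curl}u_j$ and $\operatorname{div}(\varepsilon_ju_j)$ are precompact in $H^{-1}_{\rm loc}$. Then $\varepsilon_ju_j\rightharpoonup\varepsilon u$.

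**(H3)** If $1<a<n^2$, every symmetric matrix field that is uniformly close enough to the scalar $a$ is an H-limit of fields taking only the values $1$ and $n^2$.

Fact (H3) follows from the local character of the G-closure and from its description for two isotropic phases by Murat–Tartar and Lurie–Cherkaev. Indeed, choose a volume fraction for which $a$ lies strictly between the Hashin–Shtrikman bounds. Then $a$ satisfies all the defining inequalities strictly. By (H1), the approximating fields may be taken polyhedral.

From now on, convergence and neighbourhoods of slabs refer to the H-topology.

Let $\Pi$ be the compression to $\mathcal H$ of the orthogonal projection onto curl-free $\kappa_0$-quasiperiodic fields on the whole space. Its symbol is $\theta\theta^T/|\theta|^2$, where $\theta=(\xi,\tau)$ and $\tau$ is dual to $z$. Put
$$K^c=\mathcal G^c+\Pi,\qquad B_\varepsilon=(\varepsilon-1)\big(1+\Pi(\varepsilon-1)\big)^{-1}.$$
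The inverse exists and is uniformly bounded, because $1+(\varepsilon-1)^{1/2}\Pi(\varepsilon-1)^{1/2}\ge1$. The equation $P=(\varepsilon-1)(\mathcal G^cP+f)$ is equivalent to $P=B_\varepsilon(K^cP+f)$.

**Lemma 5.** The operator $K^c(s,k)$ is compact and holomorphic near $(0,k_0)$. If $\varepsilon_j\to\varepsilon$, then $B_{\varepsilon_j}\to B_\varepsilon$ in the weak operator topology.

*Proof.* In each channel, both $\mathcal G^c$ and $-\Pi$ equal $-\operatorname{diag}(0,0,1)$ plus an integral operator with bounded kernel. So each block of $K^c$ is compact and holomorphic. For large $|\xi|$, the block $\mathcal G_{\xi+s}$ is the compression of the multiplier $(k^2-\theta\theta^T)/(\theta\cdot\theta-k^2)$ with $\theta=(\xi+s,\tau)$. Hence the block of $K^c$ has norm $O(1/|\xi|)$, uniformly in $(s,k)$. This proves the first claim.

Let $u_j=(1+\Pi(\varepsilon_j-1))^{-1}f$ and $P_j=(\varepsilon_j-1)u_j$. In the slab, $u_j-f=-\Pi P_j$ is curl-free and $\varepsilon_ju_j-f=P_j-\Pi P_j$ is divergence-free. Along any subsequence with $u_j\rightharpoonup u$, (H2) gives $P_j\rightharpoonup(\varepsilon-1)u$. Hence $u+\Pi(\varepsilon-1)u=f$, so $P_j\rightharpoonup B_\varepsilon f$. ∎

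## 3. A reference slab and a finite-dimensional reduction

### 3.1 The reference slab

Choose a channel $\xi_0$ of length $\beta$ and a real horizontal unit vector $e\perp\xi_0$. For $a\in(\beta^2/k_0^2,n^2)$ put
$$\gamma_0=\sqrt{\beta^2-k_0^2},\qquad\gamma_1=\sqrt{ak_0^2-\beta^2},\qquad h=\frac{\arctan(\gamma_0/\gamma_1)}{\gamma_1},\qquad\varphi(z)=\cos\gamma_1z .$$
The function $\varphi$ is positive on $[-h,h]$ and has a $C^1$ extension by a multiple of $e^{-\gamma_0|z|}$. Therefore, on $(-h,h)$,
$$k_0^2\int_{-h}^h\frac{e^{-\gamma_0|z-z'|}}{2\gamma_0}\varphi(z')\,dz'=\frac{\varphi(z)}{a-1}.\tag{4}$$

We fix $a$ so that, for each open $\xi$, with $\zeta=(k_0^2-|\xi|^2)^{1/2}$ and $\zeta'=(ak_0^2-|\xi|^2)^{1/2}$,
$$\sin(2\zeta'h)\ne0,\qquad\zeta'\ne a\zeta.\tag{5}$$
This excludes only a discrete set of $a$. Indeed, $\zeta'h$ is analytic in $a$ and tends to infinity as $a\downarrow\beta^2/k_0^2$, and $\zeta'=a\zeta$ has at most two solutions.

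By the Fresnel formulas, (5) says that the uniform slab of permittivity $a$ has nonzero reflection coefficients in every open channel and for both polarizations. Its transmission coefficients are always nonzero. All slabs constructed below have the half-thickness $h$ just fixed.

To separate $\pm\xi_0$ from other channels of the same length, we use the slightly anisotropic slab
$$\varepsilon_\nu=a-\nu(1-ee^T)\quad(|z|<h),\qquad\chi=\varepsilon_\nu-1,$$
where $\nu\ge0$ is small.

**Lemma 6.** Let $N_\xi$ be the block of $\chi^{-1}-\mathcal G^c(0,k_0)$ in the channel $\xi$. There is a real number $c_0$ such that the following hold for $c\in\{i,c_0\}$ and small $\nu\ge0$.

1. If $\xi$ is open or $|\xi|>\beta$, then $N_\xi$ is invertible.
2. If $\xi=\pm\xi_0$, then $N_\xi\ge0$ and its kernel is $\mathbb C\varphi e$.
3. If $|\xi|=\beta$, $\xi\neq\pm\xi_0$ and $\nu>0$, then $N_\xi$ is invertible.

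*Proof.* We have $\chi^{-1}-\mathcal G^c=(\chi^{-1}+\Pi)-K^c$, so each block is Fredholm of index zero.

The integral operator in (4) has a positive kernel and the positive eigenfunction $\varphi$. Thus $1/(a-1)$ is its largest eigenvalue, and this eigenvalue is simple. For closed $\xi$, with the unitary Fourier transform in $z$,
$$\langle\mathcal G_\xi P,P\rangle=\int\frac{k_0^2|\hat P|^2-|(\xi,\tau)\cdot\hat P|^2}{|\xi|^2+\tau^2-k_0^2}\,d\tau\le\int\frac{k_0^2|\hat P|^2}{\gamma_0^2+\tau^2}\,d\tau\le\frac{\|P\|^2}{a-1}\le\langle\chi^{-1}P,P\rangle .$$
For $P\ne0$, the first two inequalities are both equalities exactly when $|\xi|=\beta$ and $P=\varphi v$, with $v$ horizontal and $v\cdot\xi=0$. If $\nu>0$, equality in the third forces $v\parallel e$, and hence $\xi=\pm\xi_0$. This proves the claims for closed channels.

Let $\xi$ be open, $\nu=0$ and $c=i$. A null vector gives an outgoing solution for the uniform slab in a single open channel. Its flux is zero, so it vanishes outside the slab. It then vanishes inside, because its tangential electric and magnetic fields are continuous and solve a linear ODE in $z$.

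For general $c$, invertibility is decided by a finite determinant that is polynomial in $c$ and nonzero at $c=i$. So some real $c_0$ works for all open channels. Invertibility persists for small $\nu$. ∎

In the rest of Section 3, either $\nu>0$ is small, or $\nu=0$ and $\xi_0$ is the only channel of length $\beta$. Always $c\in\{i,c_0\}$.

### 3.2 Reduction

Let $r=1$ if $2\kappa_0\notin\Lambda^*$. Otherwise let $r=2$; this is the case in which $-\xi_0$ is also a channel. Let $J:\mathbb C^r\to\mathcal H$ be the isometry whose first column $J_1$ is $\varphi e/\|\varphi\|$ in the channel $\xi_0$. If $r=2$, its second column is the same function in the channel $-\xi_0$. Define
$$X=\big(1-B_\varepsilon(K^c-JJ^*)\big)^{-1}B_\varepsilon,\qquad T=1-J^*XJ,\qquad w=WXJ .$$
We attach a superscript $c$ when needed.

At $(s,k,\varepsilon)=(0,k_0,\varepsilon_\nu)$ the inverse exists by Lemma 6, and $X=(\chi^{-1}-\mathcal G^c+JJ^*)^{-1}$.

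The inverse also exists, with a uniform bound, in a neighbourhood of this point. To see this, write $K'=K^c-JJ^*$. If the claim failed, the Fredholm alternative would give parameters converging to the base point and unit vectors $P_j$ with $P_j-B_jK_j'P_j\to0$. Pass to a subsequence with $P_j\rightharpoonup P$. By Lemma 5, $K'_jP_j\to K'P$ strongly and $P=BK'P$. Thus $P=0$, which gives $P_j\to0$ strongly, a contradiction.

The same passage to the limit in $P_j=B_j(K_j'P_j+f)$ shows that $X$ is weakly continuous. Hence the finite matrices $T$ and $w$ are holomorphic in $(s,k)$ and jointly continuous in $(s,k,\varepsilon)$. The solutions of (3) are exactly
$$P=XJ\alpha\quad\text{with}\quad T\alpha=0,$$
and for these solutions $\alpha=J^*P$ and $WP=w\alpha$.

For $\varepsilon=\varepsilon_\nu$ the channels decouple, so $T$ is diagonal and $w\equiv0$. At the base point $XJ=J$ and $J^*X=J^*$. Therefore
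$$T=0,\qquad\partial_kT=-J^*(\partial_k\mathcal G)J=-m,\qquad\frac{d}{d\delta}T(0,k_0;\varepsilon_\nu+\delta V)\Big|_{\delta=0}=-\frac{J^*VJ}{(a-1)^2}.\tag{6}$$
Here $m$ is a positive scalar, because $k^2/(\beta^2+\tau^2-k^2)$ has positive $k$-derivative.

For a holomorphic matrix function $f(k)=\sum f_j(k-k_0)^j$ with $r$ columns, and an $r\times r$ matrix $\Omega$ near $k_0$, put $f[\Omega]=\sum f_j(\Omega-k_0)^j$. Then
$$f(k)=f[\Omega]+f^\sharp(k)(k-\Omega),\qquad f^\sharp(k)=\sum_jf_j\sum_{l<j}(k-k_0)^l(\Omega-k_0)^{j-1-l}.$$
Also, $f[\Omega]=0$ whenever $f$ has $k-\Omega$ as a right factor.

**Lemma 7.** For $(s,k,\varepsilon)$ near $(0,k_0,\varepsilon_\nu)$ there are matrices $\Omega(s;\varepsilon)$ and $b(s;\varepsilon)=w[\Omega]$ such that
$$T=T^\sharp\,(k-\Omega),\qquad w=b+w^\sharp\,(k-\Omega),\tag{7}$$
with $T^\sharp$ invertible. All these matrices are holomorphic in $(s,k)$. They and their derivatives depend continuously on $\varepsilon$, and $w^\sharp\to0$ as $\varepsilon\to\varepsilon_\nu$.

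*Proof.* By (6) and Cauchy's estimates, the map $\Omega\mapsto\Omega+T[\Omega]/m$ is a $\frac12$-contraction of a small ball around $k_0$, for $(s,\varepsilon)$ near $(0,\varepsilon_\nu)$. Its fixed point satisfies $T[\Omega]=0$, and $T^\sharp$ is close to $-m$. The remaining claims follow from uniform convergence of the iteration and from $w(\cdot\,;\varepsilon_\nu)=0$. ∎

So the nonzero solutions of (3) correspond to the eigenpairs $\Omega\alpha=k\alpha$, and they satisfy $WP=b\alpha$.

Let $b_1$, and $b_2$ if $r=2$, denote the columns of $b$. Put
$$\mathcal V_{\rm sym}=\{A\in\mathbb R^{4M}:A^+=A^-\}.$$
The mirror and $\Theta$ fix the columns of $J$, and the half-turn exchanges them. By uniqueness of the fixed point, we obtain the following for symmetric $\varepsilon$, $c=c_0$ and real $s$.

**(S1)** The matrix $\Omega$ is real, and the columns of $b$ lie in $\mathcal V_{\rm sym}$.

**(S2)** If $r=2$, then $b_2(s)_\xi=b_1(-s)_{-\xi}$. At $s=0$ we have $\Omega_{11}=\Omega_{22}$ and $\Omega_{12}=\Omega_{21}$.

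## 4. Pairs of gratings produce a dense set of far fields

### 4.1 Second-order radiation

Let $\mathcal M$ be the complex span of
$$S'=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&0\end{pmatrix},\qquad S''=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.$$
Fix a sequence $(G_j,\xi_j,S_j)_{j\ge1}$, with $G_j\in\Lambda^*$, $\xi_j$ open and $S_j\in\{S',S''\}$, that has two properties.

- We have $|G_1|>10\beta$ and $|G_{j+1}|>|G_j|+10\beta$.
- For each $g\in\Lambda^*\setminus\{0\}$, each open $\xi$ and each $S\in\{S',S''\}$, there are infinitely many $j$ with $G_j\in\mathbb Ng$, $\xi_j=\xi$ and $S_j=S$.

Such a sequence exists because there are countably many triples $(g,\xi,S)$.

Put $d_j=\xi_j-\xi_0\in\Lambda^*$, so that $|d_j|<2\beta$. Fix a sign $\sigma$. For $\tau\in\mathbb R$ and a finite family $\Phi=(\Phi_j)_{j\le N}$ in $C_c^\infty((-h,h);\mathcal M)$, define on $|z|<h$
$$V=\tau+(r-1)\big(2\sigma\cos(2\xi_0\cdot x)-1\big)+\sum_{j\le N}\Big[2\cos(G_j\cdot x)S_j+2\operatorname{Re}\big(\Phi_j(z)e^{i(d_j-G_j)\cdot x}\big)\Big].\tag{8}$$
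For small $\delta$, $\varepsilon=\varepsilon_\nu+\delta V$ is a slab. It is symmetric if all $\Phi_j$ are real and even.

Put
$$\tilde{\mathcal G}=\mathcal G^c-JJ^*,\qquad\mathcal R=(1-\tilde{\mathcal G}\chi)^{-1}\tilde{\mathcal G},\qquad u_0=(1-\tilde{\mathcal G}\chi)^{-1}J .$$
We have $XJ=(\chi+\delta V)u$, where $u=u_0+\delta\mathcal RVu$. Since $W\chi u_0=0$,
$$w=\delta\,W(1+\chi\mathcal R)Vu_0+\delta^2\,W(1+\chi\mathcal R)V\mathcal RVu_0+O(\delta^3).\tag{9}$$
The operator $\mathcal R$ preserves channels. We write $\mathcal R_\theta$ for its block with horizontal wave vector $\theta$.

The Fourier frequencies of $V$ are of two kinds. The small ones are $0$ and, if $r=2$, $\pm2\xi_0$. The large ones are $\pm G_j$ and $\pm(G_j-d_j)$. No single frequency takes $\pm\xi_0$ to an open channel, so the first term of (9) vanishes.

Now consider two steps starting from $\xi_0$. Two small steps give an odd multiple of $\xi_0$, which is closed. By the growth of $|G_j|$, any other pair ends in a closed channel unless it consists of two large steps with the same $j$ and opposite signs. Such a pair ends at $\xi_0$, $2\xi_0-\xi_j$ or $\xi_j$. Only $\xi_j$ is open.

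Let $\omega(s)=\Omega_{11}(s;\varepsilon_\nu)$, and evaluate the following objects at $k=\omega(s)$. Let $E_s(z)$ be the first column of $u_0$. It is the guided mode of $\varepsilon_\nu$ with horizontal wave vector $\xi_0+s$, and $E_0=J_1/(a-1)$. Write the four components of $W(1+\chi\mathcal R)P$ in an open channel $\xi$ as
$$\int\psi_l\cdot P_\xi\,dz,\qquad l=1,\dots,4,$$
where $\psi_l$ depends on $\xi$ and $s$.

Define $L_j(\Phi_j)(s)\in\mathbb C^{4M}$ to be zero outside the channel $\xi_j$, and in that channel put
$$L_j(\Phi_j)_l=\int_{-h}^h\psi_l\cdot\big(\Phi_j\,\mathcal R_{\xi_0+s+G_j}\,S_j+S_j\,\mathcal R_{\xi_j+s-G_j}\,\Phi_j\big)E_s\,dz .\tag{10}$$
Let $L(\Phi)=\sum_jL_j(\Phi_j)$. This is linear in $\Phi$.

The matrix $\Omega(s;\varepsilon_\nu+\delta V)$ differs from the diagonal matrix $\Omega(s;\varepsilon_\nu)$ by $O(\delta)$. So $b=w[\Omega]$, (9) and (6) give
$$b_1(s)=\delta^2L(\Phi)(s)+O(\delta^3),\qquad\Omega(0)=k_0-\delta m'J^*VJ+O(\delta^2).\tag{11}$$
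Here $m'=1/(m(a-1)^2)$, and
$$J^*VJ=\tau\quad(r=1),\qquad J^*VJ=\begin{pmatrix}\tau-1&\sigma\\\sigma&\tau-1\end{pmatrix}\quad(r=2).\tag{12}$$
The errors are uniform for $s$ in a complex neighbourhood of $0$ and for $(\Phi,\tau)$ in a bounded finite-dimensional set.

The function $\omega$ and formula (10) involve only the channel $\xi_0$, the open channels, and channels longer than $\beta$. By parts 1 and 2 of Lemma 6, they make sense at $\nu=0$ even when other channels have length $\beta$. They are holomorphic in $s$ on a fixed neighbourhood of $0$ and continuous in small $\nu\ge0$.

### 4.2 Density

**Proposition 8.** Let $\nu=0$, and let $U$ be a sufficiently small closed disc centred at $0$. For every $p$, the functions $L(\Phi)$ are dense in $C^p(U;\mathbb C^{4M})$. If $c=c_0$, those with all $\Phi_j$ real and even are dense in $C^p(U;\mathcal V_{\rm sym})$.

*Proof.* The second statement follows from the first by averaging over the group generated by the mirror and $\Theta$. Indeed, replacing $\Phi_j(z)$ by $\Phi_j(-z)$ exchanges $L^+$ and $L^-$. For $c=c_0$, replacing $\Phi_j$ by $\bar\Phi_j$ exchanges and conjugates them.

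For the first statement, fix an open channel $\xi$, and write $\eta=\xi_0+s$ and $\eta'=\xi+s$. Let $\ell$ be a continuous linear functional on $C^p(U;\mathbb C^4)$ that annihilates $L_j(\Phi)$ for every $j$ with $\xi_j=\xi$ and every single profile $\Phi\in C_c^\infty((-h,h);\mathcal M)$. By the Hahn–Banach theorem, it suffices to show that $\ell=0$.

*Step 1: the fields $E_s$ and $\psi_l$.* For the bilinear pairing in $z$, the transpose of $\mathcal G^c_\theta$ is $\mathcal G^c_{-\theta}$. In an open channel, $1+\chi\mathcal R=(1-\chi\mathcal G^c)^{-1}$. Hence
$$\psi_l=\psi_l^0+\mathcal G^c_{-\eta'}\chi\psi_l,$$
where $\psi_l^0$ is the integral kernel of a component of $W$. This kernel is a transverse vacuum plane wave with wave vector $-\mathbf q^\pm$.

So $\psi_l$ solves Maxwell's equations in the uniform slab with horizontal wave vector $-\eta'$. On $(-h,h)$ we therefore have
$$E_s''=(\eta\cdot\eta-ak^2)E_s,\qquad\psi_l''=(\eta'\cdot\eta'-ak^2)\psi_l,\qquad D_{-\eta'}\cdot\psi_l=0.\tag{13}$$
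The four $\psi_l$ are linearly independent, because $W$ is onto.

*Step 2: large $G_j$.* Let $\theta\in\mathbb C^2$ have large real part and bounded imaginary part. By the multiplier estimate in Lemma 5, $\mathcal R_\theta=(1-\mathcal G_\theta\chi)^{-1}\mathcal G_\theta$ is uniformly bounded. Its transpose is $\mathcal R_{-\theta}$. The field $u=\mathcal R_\theta P$ solves
$$D_\theta\times(D_\theta\times u)-ak^2u=k^2P\quad\text{on }(-h,h).$$
Suppose that $P''=(y\cdot y-ak^2)P$, with $P$ and $y\in\mathbb C^2$ bounded. Then a particular solution, also uniformly bounded, is
$$\frac{\mathcal D_\theta P}{\theta\cdot\theta-y\cdot y},\qquad\text{where }\mathcal D_\theta=k^2+a^{-1}D_\theta D_\theta^T .$$
The difference $\tilde u$ of the two solutions solves the homogeneous system, so $\tilde u''=(\theta\cdot\theta-ak^2)\tilde u$. It is bounded in $L^2$, and is therefore exponentially small in $|\theta|$ on compact subsets of $(-h,h)$.

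Apply this to the first term of (10) with $P=S_jE_s$. Apply it to the second term, after transposing, with $P=S_j\psi_l$. Since $\Phi$ has compact support, $L_j(\Phi)-L^\infty(G_j;S_j,\Phi)$ is exponentially small in $|G_j|$, where
$$L^\infty(G;S,\Phi)_l=\frac{\int\psi_l\cdot\Phi\,\mathcal D_{G+\eta}\,SE_s\,dz}{G\cdot G+2G\cdot\eta}+\frac{\int E_s\cdot\Phi\,\mathcal D_{G-\eta'}\,S\psi_l\,dz}{G\cdot G-2G\cdot\eta'} .$$
The estimate is uniform for complex $s$, so it holds in $C^p(U)$.

Fix $g\in\Lambda^*\setminus\{0\}$ and $S\in\{S',S''\}$. The function $t\mapsto\ell(L^\infty(tg;S,\Phi))$ is holomorphic and bounded for large complex $t$. It is exponentially small along a sequence of positive integers tending to infinity. Hence all its Laurent coefficients vanish. By linearity in $S$,
$$\ell\big(L^\infty(tg;S,\Phi)\big)=0\qquad\text{for all }S\in\mathcal M\text{ and all large }t.\tag{14}$$

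*Step 3: circular polarization.* Let $v=(1,\pm i,0)$, so that $v\cdot v=0$ and $vv^T=S'\pm iS''$. Take $S=vv^T$ and $\Phi=f(z)vv^T$ with $f\in C_c^\infty(-h,h)$. Since $v\cdot\mathcal D_\theta v=-(v\cdot\theta)^2/a$,
$$L^\infty(tg;S,\Phi)=-\frac1a\big(\pi_t(\eta)+\pi_t(-\eta')\big)\,I_{f,v}(s),$$
where
$$I_{f,v}(s)_l=\int f\,(v\cdot\psi_l)(v\cdot E_s)\,dz,\qquad\pi_t(y)=\frac{(v\cdot(y+tg))^2}{t^2|g|^2+2t\,g\cdot y}.$$

Put $\mu=-2g\cdot y/|g|^2$. Then
$$\pi_t(y)=|g|^{-2}\,\frac{(v\cdot g+v\cdot y/t)^2}{1-\mu/t}.$$
For $j\ge0$, the coefficient of $t^{-j-2}$ is
$$|g|^{-2}\mu^j\big(v\cdot(y+\mu g)\big)^2 .$$
The vector $y+\mu g$ is the reflection of $y$ in the line $g^\perp$. A reflection maps $v$ to a unimodular multiple of $\bar v$. So this coefficient is a nonzero constant times $(\bar v\cdot y)^2(g\cdot y)^j$.

As $g$ runs through the lattice, the powers $(g\cdot y)^j$ span the homogeneous polynomials of degree $j$. Thus (14) gives
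$$\ell\big((\pi(\eta)+\pi(-\eta'))\,I_{f,v}\big)=0\qquad\text{for every }\pi\in(\bar v\cdot y)^2\,\mathbb C[y_1,y_2].\tag{15}$$

*Step 4: separating the two terms.* Since $|\xi|<|\xi_0|$, the discs $\xi_0+U$ and $-(\xi+U)$ are disjoint for small $U$. The first does not contain $0$, so $\bar v\cdot y\ne0$ on it.

Let $\phi\in C^p(U)$. The function equal to $\phi(y-\xi_0)/(\bar v\cdot y)^2$ on the first disc and to $0$ on the second is a $C^p$ limit of polynomials. Hence (15) gives
$$\ell(\phi\,I_{f,v})=0\qquad\text{for every }\phi\in C^p(U).\tag{16}$$

*Step 5: the vectors $I_{f,v}(0)$ span $\mathbb C^4$.* Suppose not. Then a nontrivial combination $\psi$ of the $\psi_l$ at $s=0$ satisfies $(v\cdot\psi)(v\cdot E_0)=0$ on $(-h,h)$ for both choices of $v$. The factor $v\cdot E_0$ is a nonzero multiple of $\varphi>0$, so the horizontal part of $\psi$ vanishes.

By the last equation in (13), the vertical part of $\psi$ is constant. By the middle equation it is zero, since $|\xi|^2<ak_0^2$. This contradicts the independence of the $\psi_l$.

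So four of the $I_{f,v}(s)$ form a basis of $\mathbb C^4$ for every $s\in U$, if $U$ is small. The required size does not depend on $p$. Now (16) gives $\ell=0$. ∎

## 5. Exact realization with two materials

**Lemma 9.** Let $\varepsilon_y$ be an $L^\infty$-continuous family of slabs, uniformly close to $a$ in $|z|<h$, indexed by a closed finite-dimensional ball. There are $L^1$-continuous families of binary slabs $\varepsilon^{(j)}_y$ that H-converge to $\varepsilon_y$ as $j\to\infty$, uniformly in $y$. They can be chosen symmetric if the $\varepsilon_y$ are.

*Proof.* Work in a period cell centred at the origin. In the symmetric case, work in a quarter of the cell and extend by the two symmetries.

For each $j$, cover the parameter ball by finitely many open balls of radius $1/j$, with centres $y_{ji}$ and with overlap bounded independently of $j$. Let $\rho_{ji}$ be a subordinate continuous partition of unity. By (H3), choose binary slabs $\varepsilon_{ji}$ within distance $1/j$ of $\varepsilon_{y_{ji}}$ in the H-metric.

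Given $y$, cut the cell by planes parallel to one face into consecutive pieces of relative widths $\rho_{ji}(y)$. Define $\varepsilon_y^{(j)}=\varepsilon_{ji}$ on the $i$-th piece. This slab is binary and depends $L^1$-continuously on $y$.

Let $y_j\to y$. Only boundedly many pieces are nonempty, so along a subsequence the cutting planes converge. Each sequence of slabs used in these pieces H-converges to $\varepsilon_y$. By compactness and locality, $\varepsilon^{(j)}_{y_j}\to\varepsilon_y$. Since the parameter ball is compact, the convergence is uniform. ∎

We consider two cases together.

- In the *general case*, $r=1$, $c=i$ and $\mathcal V=\mathbb C^{4M}$.
- In the *symmetric case*, $r\in\{1,2\}$, $c=c_0$, $\mathcal V=\mathcal V_{\rm sym}$, and all slabs are symmetric.

Put $\alpha_0=1$ if $r=1$, and $\alpha_0=\frac12(1,\sigma)^T$ if $r=2$.

**Proposition 10.** Let $F\in C^p(U;\mathcal V)$. For every sufficiently small $\nu>0$ there are binary slabs $\varepsilon^\delta$, defined for small $\delta>0$ and converging to $\varepsilon_\nu$ as $\delta\to0$, such that:

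1. $\delta^{-2}b_1(\cdot\,;\varepsilon^\delta)$ and $F$ have the same $p$-jet at $0$;
2. $\alpha_0$ is an eigenvector of $\Omega(0;\varepsilon^\delta)$ for a simple eigenvalue with real part $k_0$.

Suppose that only one channel has length $\beta$, and shrink $U$ to lie in the domain of Lemma 7 for $\nu=0$. Then we may take $\nu=0$, match the $p$-jets on any finite subset of $U$, and require $\|\delta^{-2}b_1-F\|_{C^p(U)}<\vartheta$ for any given $\vartheta>0$.

*Proof.* Let $\operatorname{jet}$ be the map onto the finite-dimensional real space $\mathcal J$ of $\mathcal V$-valued $p$-jets at the given points. In the symmetric case, use only real even profiles.

By Proposition 8, $\operatorname{jet}\circ L$ is onto at $\nu=0$. It is already onto on some finite-dimensional space of families $\Phi$, so it stays onto for small $\nu>0$. Fix $\nu$. Choose a linear right inverse $y\mapsto\Phi(y)$, and choose $\Phi_*$ with $\operatorname{jet}L(\Phi_*)=\operatorname{jet}F$.

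In the case $\nu=0$ we also arrange $\|L(\Phi_*)-F\|_{C^p(U)}<\vartheta/3$. To do so, approximate $F$ by Proposition 8 and correct the jets with the right inverse. Then choose $\rho>0$ so that $\|L(\Phi(y))\|_{C^p(U)}<\vartheta/3$ for $|y|\le\rho$. For $\nu>0$, take $\rho=1$.

Let $V_{y,\tau}$ be (8) with profiles $\Phi_*+\Phi(y)$, for $(y,\tau)$ in the closed ball of radius $\rho$ in $\mathcal J\times\mathbb R$. Put $\lambda(\varepsilon)=\Omega(0;\varepsilon)$ if $r=1$, and $\lambda(\varepsilon)=(\Omega_{11}+\sigma\Omega_{12})(0;\varepsilon)$ if $r=2$. By (S2), this is the eigenvalue belonging to $\alpha_0$. The map
$$\Psi_\delta(\varepsilon)=\Big(\operatorname{jet}\big(\delta^{-2}b_1(\cdot\,;\varepsilon)-F\big),\ \frac{k_0-\operatorname{Re}\lambda(\varepsilon)}{m'\delta}\Big)\in\mathcal J\times\mathbb R$$
is continuous in the H-topology, by Lemma 7. By (11) and (12),
$$\Psi_\delta(\varepsilon_\nu+\delta V_{y,\tau})=(y,\tau)+O(\delta).$$
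If $r=2$, we also have $\Omega_{12}(0)=-\delta m'\sigma+O(\delta^2)\ne0$.

Fix a small $\delta$ and apply Lemma 9 to the family $\varepsilon_\nu+\delta V_{y,\tau}$. For large $j$, the continuous map $(y,\tau)\mapsto\Psi_\delta(\varepsilon^{(j)}_{y,\tau})$ differs from the identity by at most $\rho/2$. The identity minus this map sends the ball into itself. By Brouwer's theorem, the map therefore has a zero. Let $\varepsilon^\delta$ be the corresponding binary slab.

By taking $j$ large we also ensure the following.

- The slab $\varepsilon^\delta$ lies within H-distance $\delta$ of the original family, so $\varepsilon^\delta\to\varepsilon_\nu$.
- If $r=2$, then $\Omega_{12}(0;\varepsilon^\delta)\ne0$, so the eigenvalue is simple.
- If $\nu=0$, the $C^p$ estimate holds, by (11). ∎

## 6. Proofs of the main results

### 6.1 Theorem 2 and Corollary 3

Apply Proposition 10 in the general case. For part (b), add $0$ to $\Sigma$. By Lemma 7, the nearby resonances form one band $k(s)=\Omega^i(s)$, with radiation vector $ib^i(s)$. Divide the field by $i\delta^2$. Then $A=\delta^{-2}b^i$ has the required jets and, in part (b), satisfies the required estimate.

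Since $A(0)=F(0)=0$, Lemma 4 shows that $k(0)$ is real. Hence $k(0)=k_0$, and the solution at $s=0$ is a BIC. This proves Theorem 2.

For the corollary, identify $\mathbb R^2$ with $\mathbb C$. The real vector fields $s^q$ for $q>0$, $\bar s^{|q|}$ for $q<0$, and $|s|^2$ for $q=0$ have charge $q$. Choose $F^+$ and $F^-$ among them, and take $p$ larger than both degrees.

For the second claim, let $\Sigma=\{s_j\}$, with prescribed orders $p_j$. Let $F$ be a fixed nonzero vector times the complex scalar $\prod_j(s-s_j)^{p_j}$, and take $p>\max p_j$. Taylor's theorem gives
$$|A-F|\le C\vartheta\operatorname{dist}(s,\Sigma)^p\le\tfrac12|F|\quad\text{on }U$$
for small $\vartheta$. Lemma 4 finishes the proof. ∎

### 6.2 Theorem 1(a)

Identify $\mathbb R^2$ with $\mathbb C$. Let $F_0:\mathbb R^2\to\mathbb R^2$ be either $s^{(p+q)/2}\bar s^{(p-q)/2}$ or its conjugate. The choice is made in §6.3 and depends only on the uniform slab and on $c_0$. Let $F(s)\in\mathcal V_{\rm sym}$ have the entry $F_0(s)$ in every open channel, on both sides.

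Apply Proposition 10 in the symmetric case with $\sigma=(-1)^p$. We choose $\nu$ small first, and then $\delta$ small. Write $c=c_0$ and $\varepsilon=\varepsilon^\delta$.

If $r=2$, (S2) gives $b^c_2=\sigma\delta^2F+O(|s|^{p+1})$. So in both cases
$$b^c(s)\alpha_0=\delta^2F(s)+O(|s|^{p+1}),\qquad\limsup_{s\to0}|s|^{-p}\|b^c(s)\|\le2\sqrt M\,\delta^2 .\tag{17}$$
By (S1), $k_0$ itself is a simple eigenvalue of $\Omega^c(0)$.

We now pass from standing to outgoing waves. The resolvent identity $X^i-X^c=(i-c)X^iZWX^c$ gives
$$w^i=\Upsilon w^c,\qquad T^i=T^c-(i-c)J^*X^iZ\,w^c,$$
where
$$\Upsilon=1+(i-c)WX^iZ,\qquad\Upsilon^{-1}=1+(c-i)WX^cZ.$$
Insert (7) for $T^c$ and $w^c$, and evaluate at $\Omega^c$. This gives $T^i[\Omega^c]=O(\|b^c\|)$. The contraction in Lemma 7 then gives
$$\|\Omega^i-\Omega^c\|\le C_\nu\|b^c\|,\tag{18}$$
with $C_\nu$ independent of $\delta$ and $s$.

In particular $\Omega^i(0)=\Omega^c(0)$. Also $b^i(0)=0$, because at $s=0$ the function $w^i=\Upsilon w^c$ has $k-\Omega^c$ as a right factor. So there is a simple BIC at $(\kappa_0,k_0)$.

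Let $k(s),\alpha(s)$ be the analytic eigenpair of $\Omega^i(s)$ with $k(0)=k_0$ and $\alpha(0)=\alpha_0$. Divide the field by $i\delta^2$. By (7), its radiation vector is
$$A(s)=\delta^{-2}\,\Upsilon\big[\,b^c\alpha+(w^c)^\sharp(\Omega^i-\Omega^c)\alpha\,\big]\qquad\text{at }k=k(s).$$

For a uniform slab, $\Upsilon$ involves only open channels. Let $\Upsilon_0$ be its value at $(0,k_0)$ for the isotropic slab $\varepsilon_0$. By Lemma 6, it is well defined and invertible. From (17) and (18),
$$\limsup_{s\to0}\frac{|A(s)-\Upsilon_0F(s)|}{|s|^p}\le\sqrt{2M}\,\|\Upsilon(0,k_0;\varepsilon)-\Upsilon_0\|+C'_\nu\|(w^c)^\sharp(0,k_0;\varepsilon)\|.\tag{19}$$
The right side is as small as we wish if first $\nu$ and then $\delta$ is small. Since $|F(s)|=\sqrt{2M}\,|s|^p$, we obtain $|A(s)|\asymp|s|^p$. ∎

### 6.3 Theorem 1(b)

Let $M=1$. By the mirror symmetry, $A^+=A^-$. On the subspace $\{A^+=A^-\}\cong\mathbb C^2$, the matrix $\Upsilon_0$ is diagonal in the real orthonormal basis of TE and TM polarizations. Call its entries $t_1,t_2$. We claim that
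$$\operatorname{Re}(\bar t_1t_2)\ne0.\tag{20}$$

Let $e'$ be one of the two basis vectors, let $t$ be its entry, and put $\mathbf e=(e',e')$. For the uniform slab, $WX^cZ\mathbf e=y\mathbf e$, where $y$ is real by $\Theta$-symmetry. Thus $1/t=1+cy-iy$.

The field $Z\mathbf e+\mathcal G^cX^cZ\mathbf e$ is a mirror-even solution of Maxwell's equations. For $z>h$ its horizontal part is
$$e'\big[(1+cy)\cos\zeta z-y\sin\zeta z\big]=e'\,|t|^{-2}\operatorname{Re}(te^{i\zeta z}).$$
Inside the slab its horizontal part is a real multiple of $e'\cos\zeta'z$.

The interface conditions at $z=h$ show that $te^{i\zeta h}$ is a nonzero real multiple of $\cos\zeta'h+iY\sin\zeta'h$. Here $Y=\zeta'/\zeta$ for TE and $Y=a\zeta/\zeta'$ for TM. Hence $\operatorname{Re}(\bar t_1t_2)$ is a nonzero real multiple of $\cos^2\zeta'h+a\sin^2\zeta'h$. This proves (20).

Orient the basis positively, which leaves (2) unchanged, and write $F_0=(f_1,f_2)$ in it. For the vector $\Upsilon_0F$, the expression in (2) is
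$$|t_1|^2f_1^2-|t_2|^2f_2^2+2i\operatorname{Re}(\bar t_1t_2)f_1f_2 .$$
On a circle around $0$, this is homotopic through nonvanishing functions to $(f_1\pm if_2)^2$, where the sign is that of (20). Choose $F_0$ to have degree $\pm q$, with the same sign. Then $\Upsilon_0F$ has charge $q$. By homogeneity and (19), so does $A$. ∎

### 6.4 Theorem 1(c)

The bounds $n$ and $h$ may be enlarged in Lemmas 5 and 7. This does not change $T$ or $w$ for the original slabs, because $P$ is supported where $\varepsilon\ne1$.

Let $\varepsilon'$ be a symmetric slab near $\varepsilon$, and let $s$ be real and small. The real matrix $\Omega^c(s;\varepsilon')$ has exactly one eigenvalue near $k_0$. This eigenvalue is real, and it has a real eigenvector $\alpha(s;\varepsilon')$ that depends continuously on $(s,\varepsilon')$.

Consider the map
$$s\mapsto b^c(s;\varepsilon')\,\alpha(s;\varepsilon')\in\mathcal V_{\rm sym}\cong\mathbb R^2 .$$
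For $\varepsilon'=\varepsilon$, (17) shows that it has degree $\pm q\ne0$ on every sufficiently small circle. Fix such a circle. The degree is unchanged for $\varepsilon'$ close to $\varepsilon$ in the H-topology, and in particular for $\varepsilon'$ close in $L^1$.

So the map vanishes at some point inside the circle. At that point (3) has a nonzero solution with real $k$ and $WP=0$. This solution is a BIC. ∎

### 6.5 Theorem 1(d)

In this subsection $X,T,w,b,\Omega$ refer to $c=i$. For the incident field $2ZA^{\rm in}$, the outgoing amplitudes of the total field are $\mathcal SA^{\rm in}$, where
$$\mathcal S=1+2iWXZ+2i\,wT^{-1}J^*XZ,\qquad wT^{-1}=\big(b(k-\Omega)^{-1}+w^\sharp\big)(T^\sharp)^{-1}.\tag{21}$$
For real nonresonant $(s,k)$, the matrix $\mathcal S$ preserves the flux. After conjugating by the square root of the flux form, which is analytic, we may assume that it is unitary.

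The mirror splits $\mathcal S$ into even and odd parts $\mathcal S_{\rm e}$ and $\mathcal S_{\rm o}$. The transmission matrix is $\frac12(\mathcal S_{\rm e}+\mathcal S_{\rm o})$ and the reflection matrix is $\frac12(\mathcal S_{\rm e}-\mathcal S_{\rm o})$. It therefore suffices to show that $\mathcal T=\mathcal S_{\rm o}^{-1}\mathcal S_{\rm e}$ has the eigenvalue $1$ somewhere in the stated interval, and also the eigenvalue $-1$.

Since $w^+=w^-$, the matrix $\mathcal S_{\rm o}$ has no pole. So near $(0,k_0)$,
$$\mathcal T(s,k)=\mathcal T_0(s,k)+\frac{\mathcal T_1(s)}{k-k(s)},$$
where $\mathcal T_0$ is holomorphic and $\mathcal T_1$ has rank at most one.

We have $b(0)=0$, and $w^\sharp\to0$ as $\delta\to0$. By (21), the unitary matrix $\mathcal T_*=\mathcal T_0(0,k_0)$ is therefore close to the corresponding matrix for the uniform slab $\varepsilon_0$. By (5), neither $1$ nor $-1$ is an eigenvalue of $\mathcal T_*$, provided $\nu$ and then $\delta$ were chosen small.

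Fix a small real $s\ne0$ and put $\Gamma=-\operatorname{Im}k(s)\asymp|s|^{2p}$. Unitarity at $k=\operatorname{Re}k(s)$ gives $\|\mathcal T_1(s)\|=O(\Gamma)$.

Let $P$ be the solution of (3) at $k(s)$. At the frequency $\overline{k(s)}$, the field $\Theta P$ solves (3) with $c=-i$, that is,
$$\Theta P=(\varepsilon-1)\big(\mathcal G\,\Theta P+2ZA^{\rm in}\big),\qquad A^{\rm in}=-iW\Theta P\ne0 .$$
Hence $\mathcal SA^{\rm in}=A^{\rm in}+iW\Theta P=0$, so $\det\mathcal T$ vanishes at $\overline{k(s)}$. It follows that
$$\det\mathcal T(s,k)=\phi_s(k)\,\frac{k-\overline{k(s)}}{k-k(s)} .$$
The function $\phi_s$ is holomorphic on a fixed disc around $k_0$. It is bounded uniformly in $s$, by the maximum principle, and it is unimodular on the real axis.

On the interval $|k-\operatorname{Re}k(s)|\le C_1\Gamma$, the argument of $\det\mathcal T$ therefore changes by $4\arctan C_1+o(1)$ in absolute value, as $s\to0$. At both endpoints, $\mathcal T=\mathcal T_*+O(1/C_1)+o(1)$.

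Suppose that $\lambda\in\{1,-1\}$ is never an eigenvalue of $\mathcal T$ on this interval. Take the logarithm cut along the ray through $\lambda$. Then $\operatorname{tr}\log\mathcal T$ is a continuous logarithm of $\det\mathcal T$, and its values at the two endpoints differ by $O(1/C_1)+o(1)$. For a large fixed $C_1$ and small $s$, this contradicts a change of argument close to $2\pi$. ∎
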